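# Categorical Koszul duality beyond dualizable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Dyckerhoff and Walde attach a complex of stable ∞-categories to a sequence of modules over a commutative ring spectrum. For dualizable modules, they show that its dual is the complex of the reversed sequence. We replace dualizability by a necessary and sufficient condition for the canonical duality: a Beck–Chevalley condition for each pair of modules, twisted by the modules between them. Over a field we classify categorical Koszul complexes up to equivalence. The dual of such a complex is again a Koszul complex precisely when any two infinite-dimensional entries are separated by a one-dimensional one. Over Noetherian rings we show that the existence of any monoidal duality forces the canonical one.

## 1 Introduction

The classical Koszul complex is self-dual for every sequence of ring elements, and it does not depend on their order. Its categorification is more delicate. Let $k$ be a commutative ring spectrum, $\mathcal V=\mathrm{Mod}_k$, and $\mathrm{St}_k$ the ∞-category of presentable $k$-linear stable ∞-categories. We call a sequence $w=(L_1,\dots,L_n)$ in $\mathcal V$ a *word*, its entries *letters*, and write $\bar w=(L_n,\dots,L_1)$. The *categorical Koszul complex* of [CDW23] is
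$$K(w)=\mathrm{tot}^{\amalg}\big(K(L_1)\otimes\dots\otimes K(L_n)\big),\qquad K(L)=\big(\mathcal V\xrightarrow{L\otimes-}\mathcal V\big).$$
Categorical Koszul duality [CDW23, Thm. 4.7.2] states that, if all letters are dualizable, then
$$K(w)^\vee_{n-\bullet}\simeq K(\bar w),\qquad\text{where }(-)^\vee=\mathrm{St}_k(-,\mathcal V).\tag{$*$}$$

In this article we allow arbitrary letters, and we

- determine exactly when the canonical duality holds, over any $k$,
- classify Koszul complexes and their duals over a field,
- determine when an arbitrary monoidal duality exists over a Noetherian ring.

### 1.1 The duality criterion

For every word $w$ and every $\mathcal D\in\mathrm{St}_k$ there is a canonical chain map (§2.3)
$$\chi_{w,\mathcal D}\colon K(w)\otimes\mathcal D\longrightarrow \mathrm{St}_k\big(K(\bar w)_{n-\bullet},\mathcal D\big).$$
We say that *Koszul duality holds for $w$* if $\chi_{w,\mathcal D}$ and $\chi_{\bar w,\mathcal D}$ are equivalences for all $\mathcal D$.

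On each $\mathcal D$, let $F_i=L_i\otimes-$, let $G_i$ be its right adjoint, and let $C_i=\operatorname{cof}(F_iG_i\to\mathrm{id})$. For $i\ne j$, set
$$W_{ij}=\begin{cases}C_{i+1}C_{i+2}\cdots C_{j-1}& i<j,\\ C_{i-1}C_{i-2}\cdots C_{j+1}& i>j,\end{cases}$$
where the empty composite is the identity. Call $w$ *separated* if between any two non-dualizable letters there is an invertible letter.

**Theorem A.** *For any $k$ and any word $w$, the following are equivalent.*

1. *Koszul duality holds for $w$.*
2. *For all $\mathcal D$, the maps $\chi_{w,\mathcal D}$ and $\chi_{\bar w,\mathcal D}$ are equivalences in degree $1$.*
3. *For all $i\neq j$, the canonical map $F_jG_iW_{ij}\to G_iF_jW_{ij}$ is an equivalence on every $\mathcal D$.*

*In this case the terms of $K(w)$ are dualizable and $(*)$ holds. Every separated word satisfies these conditions.*

There are also such words, of any length, without a single dualizable letter (§6).

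### 1.2 Classification over a field

Write $w\sim w'$ if the two words are related by a sequence of the following moves:

- **(M1)** replace a letter by a module equivalent to one of its shifts;
- **(M2)** interchange a letter $0$ with an adjacent letter;
- **(M3)** interchange a letter $k$ with an adjacent dualizable letter.

**Theorem B.** *Let $k$ be a field and let $w,w'$ be words, with $w$ of length $n$.*

1. *$K(w)\simeq K(w')$ if and only if $w\sim w'$.*
2. *$K(w)^\vee_{n-\bullet}\simeq K(w')$ if and only if $w$ is separated and $w'\sim\bar w$.*

The equivalences here are arbitrary equivalences of complexes in $\mathrm{St}_k$. So over a field, separatedness is the optimal hypothesis for $(*)$, and the reversal in $(*)$ cannot be omitted.

### 1.3 Noetherian rings

**Theorem C.** *Let $k$ be a Noetherian commutative ring.*

1. *Koszul duality holds for $w$ if and only if the terms of $K(w)$ are dualizable and some equivalence $(*)$ exists.*
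2. *Suppose the letters are bounded complexes with finitely generated homology. Then some equivalence $(*)$ exists if and only if Koszul duality holds for $w$, and this happens if and only if $w_{\mathfrak p}$ is separated over $k_{\mathfrak p}$ for every prime $\mathfrak p$.*

Outside the cases covered by Theorems B and C, we do not exclude a noncanonical equivalence $(*)$ for a word that violates the conditions of Theorem A.

### 1.4 Relations to previous work

The comparison of the two totalizations, and the fact that a Beck–Chevalley condition makes it an equivalence, are due to Christ, Dyckerhoff and Walde [CDW23, §§4.2–4.3], [CDW26]. Their induction already works without dualizability of the first letter. We use their associativity result, recalled in §2.3. They ask in [CDW23, Rem. 4.4.4] when a totalization is independent of the order of the coordinates. Theorem B answers this for Koszul cubes over a field.

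Higher Beck–Chevalley defects of a different kind appear in [DW25], and gluing along functors that do not preserve colimits is studied in [Efi24]. In degree $1$, the product totalization is a presentable version of Seidel's directed category [Sei01]. The factorization of its cotwist in Lemma 3.1.1 is the one familiar for spherical functors from [Bar20] and [CDW23, §5.2]. Move (M3) comes from reflection functors as in [DJW21], and Lemma 4.3.1 is a diagonal argument in the style of Chase [Cha62].

## 2 Basic concepts

### 2.1 Enriched functors and their defects

Morphisms of $\mathrm{St}_k$ are called *linear* functors, and $\operatorname{Hom}$ takes values in $\mathcal V$. An *enriched* functor is an exact lax $\mathcal V$-linear functor. Linear functors and their right adjoints are enriched [Lur17, §7.3.2], and enriched functors are closed under composition and cofibers. All natural transformations in §§2–3 are enriched.

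For $M\in\mathcal V$, write $F_M\dashv G_M$ for tensoring and cotensoring with $M$, and set
$$T_M=\operatorname{cof}(\mathrm{id}\to G_MF_M),\qquad C_M=\operatorname{cof}(F_MG_M\to\mathrm{id}).$$
An enriched functor $\Psi$ has two structure maps, which are mates of each other. Their cofibers are the *defects*
$$\partial_M\Psi=\operatorname{cof}(F_M\Psi\to\Psi F_M),\qquad \partial^M\Psi=\operatorname{cof}(\Psi G_M\to G_M\Psi).$$
We say that $\Psi$ *commutes* with $F_M$, respectively $G_M$, if the corresponding defect vanishes. The following rules are immediate from the definitions.

- **(D1)** Each defect $\partial$ is exact in $\Psi$, and $\partial(\Psi\Theta)$ is an extension of $(\partial\Psi)\Theta$ and $\Psi(\partial\Theta)$.
- **(D2)** Linear functors commute with $F_M$. Their right adjoints commute with $G_M$.
- **(D3)** We have $\partial_MG_L\simeq\partial^LF_M$. By (D2), this vanishes if $L$ or $M$ is dualizable.
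- **(D4)** If $\Psi$ commutes with $F_M$ and $G_M$, then $\Psi T_M\simeq T_M\Psi$ and $\Psi C_M\simeq C_M\Psi$.

For the letters of a word we replace the index $L_i$ by $i$, and we put
$$D_{ji}=\partial_jG_i=\operatorname{cof}(F_jG_i\to G_iF_j).$$
Condition (3) of Theorem A then reads $D_{ji}W_{ij}\simeq0$.

### 2.2 Adjoining a letter

Let $(A,d)$ be a complex in $\mathrm{St}_k$ and write $\delta$ for the right adjoints of its differentials, so that $\delta^2\simeq0$. Fix $L\in\mathcal V$ and write $F,G,T,C$ for the associated functors. We recall the two totalizations of $A\otimes K(L)$ from [CDW23, §4.3]. We normalize suspensions differently, which does not change the complexes up to equivalence.

The *product totalization* $P=P_L(A)$ has as objects of $P_p$ the triples $(a,b,e)$, consisting of $a\in A_p$, $b\in A_{p-1}$ and a cofiber sequence
$$Fb\to e\to da$$
in $A_{p-1}$. The differential is $d(a,b,e)=(e,db[-1],0)$, with connecting map $de\simeq dFb\simeq Fdb$. We write $\pi_1,\pi_2,e$ for the three linear projections, so that $e=\pi_1d$.

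The functors $\iota_1a=(a,0,da)$ and $\iota_2b=(0,b,Fb)$ are linear and fully faithful. There are adjunctions $\pi_1\dashv\iota_1\dashv\rho$ and $\iota_2\dashv\pi_2$, and a cofiber sequence $\iota_2\pi_2\to\mathrm{id}\to\iota_1\pi_1$. Since a triple is the same as a morphism $da\to Fb[1]$, the functor $e$ induces
$$\operatorname{Hom}(\iota_1a,\iota_2b)\xrightarrow{\ \simeq\ }\operatorname{Hom}(da,Fb),\qquad\text{that is,}\quad\rho\iota_2\simeq\delta F.\tag{2.2.1}$$
Let $\vartheta\colon\iota_1F\to\iota_2d$ correspond under (2.2.1) to the equivalence $dF\simeq Fd$.

The *coproduct totalization* $Q=Q_L(A)$ has as $Q_p$ the universal object of $\mathrm{St}_k$ with functors $\sigma_1\colon A_p\to Q_p$, $\sigma_2\colon A_{p-1}\to Q_p$ and a transformation $\theta\colon\sigma_1F\to\sigma_2d$. Its differential is determined by
$$d\sigma_1=\sigma_1d,\qquad d\sigma_2=\operatorname{fib}\theta,\qquad d\theta=\sigma_1(dF\simeq Fd).$$
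The same formulas hold for $(\iota_1,\iota_2,\vartheta)$ in $P$: the first two by the definition of $d$, and the third because $\pi_1d\vartheta=e\vartheta$. Hence $(\sigma_1,\sigma_2,\theta)\mapsto(\iota_1,\iota_2,\vartheta)$ defines a chain map $\chi\colon Q_L(A)\to P_L(A)$.

**Lemma 2.2.2.** *The functors $\sigma_1,\sigma_2$ are the inclusions of a semiorthogonal decomposition of $Q_p$, with $\sigma_2^R\simeq\pi_2\chi$ and $\sigma_1^R\sigma_2\simeq F\delta$. The map $\sigma_1^R\sigma_2\to\rho\iota_2$ induced by $\chi$ is the structure map $F\delta\to\delta F$. In particular, $\chi_p$ is an equivalence if and only if $\delta\colon A_{p-1}\to A_p$ commutes with $F$.*

*Proof.* Colimits in $\mathrm{St}_k$ are computed as limits along right adjoints. This identifies $Q_p$ with the category of triples $(z,y,\delta y\to Gz)$, or equivalently $(z,y,F\delta y\to z)$, where $\sigma_1^R$ and $\sigma_2^R$ are the projections to $z$ and $y$. Thus $\sigma_1z=(z,0,0)$ and $\sigma_2y=(F\delta y,y,\mathrm{id})$, which gives the first assertion.

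In this model $\theta$ is adjoint to the unit $F\to F\delta d$, while $\vartheta$ is adjoint to $F\to\delta dF\simeq\delta Fd$. So the induced map $F\delta\to\delta F$ is the mate of $dF\simeq Fd$, which is the structure map. Finally, $\chi$ identifies the components of the two decompositions, so it is an equivalence exactly when it identifies the gluing functors. ∎

### 2.3 Koszul complexes

We use the following associativity result [CDW23, Prop. 4.4.5 and Lem. 4.4.6]. *For a categorical cube, repeatedly totalizing the first two coordinates and repeatedly totalizing the last two give equivalent complexes, for both kinds of totalization.* For product totalizations, the equivalence comes from comparing the universal properties of two iterated limits. It is therefore natural and compatible with the functors $\mathrm{St}_k(\mathcal X,-)$.

Regard $\mathcal D$ as a complex in degree $0$. Then
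$$K(w)\otimes\mathcal D\simeq Q_{L_n}\cdots Q_{L_1}(\mathcal D),\qquad\text{and we set}\qquad K^\times(w;\mathcal D)=P_{L_n}\cdots P_{L_1}(\mathcal D).$$
We omit $\mathcal D$ from the notation when $\mathcal D=\mathcal V$.

A linear functor $Q_L(A)_p\to\mathcal D$ is a triple $(\alpha,\beta,L\otimes\alpha\to\beta d)$. So, up to reindexing, $\mathrm{St}_k(Q_L(A),\mathcal D)$ is the product totalization of $K(L)\otimes\mathrm{St}_k(A,\mathcal D)$, with $K(L)$ now in the first position. Induction and associativity give, with no hypothesis on $w$,
$$\mathrm{St}_k\big(K(\bar w)_{n-\bullet},\mathcal D\big)\simeq K^\times(w;\mathcal D).\tag{2.3.1}$$

We define $\chi_{w,\mathcal D}\colon K(w)\otimes\mathcal D\to K^\times(w;\mathcal D)$ recursively. It is the identity for the empty word, and $P_L(\chi_{v,\mathcal D})\circ\chi$ for $w=(v,L)$. Under (2.3.1), it is the composite
$$K(w)\otimes\mathcal D\xrightarrow{\chi_w\otimes\mathcal D}K(\bar w)^\vee_{n-\bullet}\otimes\mathcal D\longrightarrow\mathrm{St}_k\big(K(\bar w)_{n-\bullet},\mathcal D\big).\tag{2.3.2}$$
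The second arrow is an equivalence for all $\mathcal D$ if and only if the terms of $K(\bar w)$ are dualizable.

Write $\delta^{(i)}$ for the right adjoint differentials of $K^\times(L_1,\dots,L_i;\mathcal D)$.

**Proposition 2.3.3.** *Fix $\mathcal D$.*

1. *If $\partial_j\delta^{(j-1)}\simeq0$ for all $j$ and in all degrees, then $\chi_{w,\mathcal D}$ is an equivalence.*
2. *The map $\chi_{w,\mathcal D}$ is an equivalence in degree $1$ if and only if, for all $j$, the functor $\delta^{(j-1)}$ from degree $0$ to degree $1$ commutes with $F_j$.*

*Proof.* Part (1) and sufficiency in (2) follow by induction from Lemma 2.2.2.

Conversely, let $w=(v,L)$ and suppose that $\chi_{w,\mathcal D}$ is an equivalence in degree $1$. In that degree,
$$\chi_{w,\mathcal D}\,\sigma_1\simeq\iota_1\,\chi_{v,\mathcal D},\qquad \pi_1\,\chi_{w,\mathcal D}\simeq\chi_{v,\mathcal D}\,\pi_1\chi.$$
The first formula shows that $\chi_{v,\mathcal D}$ is fully faithful in degree $1$, and the second that it is essentially surjective. In degree $0$ it is the identity. So $P_L(\chi_{v,\mathcal D})$, and hence $\chi$, is an equivalence in degree $1$. Now apply Lemma 2.2.2 and induction. ∎

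## 3 Twisted Beck–Chevalley conditions

### 3.1 The right adjoint of the differential

We keep the notation of §2.2 and write $\delta_P$ for the right adjoint differentials of $P=P_L(A)$.

**Lemma 3.1.1.** *There are equivalences*
$$\pi_2\delta_P\iota_1\simeq G,\qquad\pi_1\delta_P\iota_1\simeq\delta C,\qquad\pi_2\delta_P\iota_2\simeq\delta T.$$
*If $\delta$ commutes with $F$, then $\pi_1\delta_P\iota_2\simeq0$. Moreover,*
$$\operatorname{cof}(ee^R\to\mathrm{id})\simeq\operatorname{cof}(d\delta\to\mathrm{id})\circ C.$$

*Proof.* We have $\delta_P\iota_1=(\pi_1d)^R=e^R$. Let $X=e^Ry$. Since $e\iota_2=F$ and $e\iota_1=d$, we get $\pi_2X\simeq Gy$ and $\rho X\simeq\delta y$. The counit of $e\dashv e^R$ extends to a map of cofiber sequences
$$\begin{array}{ccccc}F\pi_2X&\to&eX&\to&d\pi_1X\\ \downarrow{\scriptstyle\simeq}&&\downarrow&&\downarrow\\ FGy&\to&y&\to&Cy.\end{array}$$
The top row is $e$ applied to $\iota_2\pi_2X\to X\to\iota_1\pi_1X$. Apply $\delta$ and precompose with the mate $\rho\to\delta e$ of $e\iota_1=d$. This gives a map of cofiber sequences
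$$(\rho\iota_2\pi_2X\to\rho X\to\pi_1X)\longrightarrow(\delta FGy\to\delta y\to\delta Cy).$$
Its first component is an equivalence by (2.2.1), and its second is $\rho X\simeq\delta y$. Hence $\pi_1X\simeq\delta Cy$. Under this equivalence, the right vertical arrow above is the counit of $d\dashv\delta$ at $Cy$. This proves the first two formulas and the last one.

Next, $d\iota_2=\operatorname{fib}\vartheta$ and (2.2.1) give
$$\operatorname{Hom}(d\iota_2b',\iota_2b)\simeq\operatorname{cof}\big(\operatorname{Hom}(db',b)\xrightarrow{F}\operatorname{Hom}(Fdb',Fb)\big)\simeq\operatorname{Hom}(b',\delta Tb).$$
Thus $\pi_2\delta_P\iota_2\simeq\delta T$.

Finally, $d\iota_1=\iota_1d$ gives $\rho\delta_P\simeq\delta\rho$. The cofiber sequence $\delta F\pi_2\to\rho\to\pi_1$ then yields
$$\pi_1\delta_P\iota_2\simeq\operatorname{cof}(\delta F\delta T\to\delta\delta F).$$
Both terms vanish if $\delta$ commutes with $F$. ∎

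### 3.2 Products of cotwists

In this subsection we assume condition (3) of Theorem A: for all $i\ne j$, we have $D_{ji}W_{ij}\simeq0$ on every object of $\mathrm{St}_k$.

**Lemma 3.2.1.** *The functor $W_{ij}$ commutes with $F_i,G_i,F_j,G_j$, and $W_{ij}\simeq W_{ji}$. Moreover, $(\partial_jU)W_{ij}\simeq0$ for $U\in\{C_i,T_i,D_{ii}\}$.*

*Proof.* We prove the first sentence by induction on $|i-j|$. The case $|i-j|=1$ is trivial. Otherwise let $m$ be the neighbor of $i$ in the direction of $j$, so that $W_{ij}=C_mW_{mj}$. By (D1)–(D3),
$$\partial_jC_m\simeq F_mD_{jm}[1],\qquad\partial^jC_m\simeq D_{mj}G_m[1].$$
By assumption $D_{jm}W_{mj}\simeq0$. By induction and the assumption,
$$D_{mj}G_mW_{mj}\simeq D_{mj}W_{jm}G_m\simeq0.$$
Since $W_{mj}$ commutes with $F_j$ and $G_j$, rule (D1) shows that $W_{ij}$ does too. By (D4) and induction,
$$W_{ij}\simeq W_{mj}C_m\simeq W_{jm}C_m=W_{ji}.$$
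Exchanging $i$ and $j$ shows that this functor also commutes with $F_i$ and $G_i$.

For the last assertion, each $U$ is a cofiber of a map between two of $\mathrm{id}$, $F_iG_i$ and $G_iF_i$. Their defects $\partial_j$ are $0$, $F_iD_{ji}$ and $D_{ji}F_i$. These vanish after precomposition with $W_{ij}$, because $F_iW_{ij}\simeq W_{ij}F_i$. ∎

Lemma 3.1.1 involves both $C$ and $T$, whereas our hypothesis mentions only $C$. The second part of the next lemma bridges this gap.

**Lemma 3.2.2.** *Let $i<j$ and $W=W_{ij}$. Let $A$ be any complex and $P=P_{L_i}(A)$.*

1. *$W\iota_s\simeq\iota_sW$ for $s=1,2$.*
2. *If $(\partial_j\delta)C_iW\simeq0$, then $(\partial_j\delta)T_iW\simeq0$.*

*Proof.* (1) The functor $\iota_1$ is linear and is right adjoint to a linear functor, so (D2) and (D4) apply.

For $\iota_2$, note that $\pi_2$ and $\rho$ commute with every $G_m$. Thus $\pi_2\partial^m\iota_2\simeq\partial^m(\mathrm{id})=0$ and $\rho\,\partial^m\iota_2\simeq\partial^m(\delta F_i)\simeq\delta D_{im}$. It follows that
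$$\partial^m\iota_2\simeq\iota_1\delta D_{im}.\tag{3.2.3}$$
The natural map $\iota_2C_m\to C_m\iota_2$ has cofiber $F_m(\partial^m\iota_2)[1]$. Since $D_{im}W_{mi}\simeq0$, we obtain $C_m\iota_2W_{mi}\simeq\iota_2C_mW_{mi}$. Taking $m=i+1,\dots,j-1$ in turn gives $W_{ji}\iota_2\simeq\iota_2W_{ji}$. Now use $W_{ji}\simeq W$.

(2) Put $Z=\partial_j\delta$ and drop the index $i$ from $F,G,T,C$. We first show that $ZD_{ii}W\simeq0$. By (1) and the hypothesis, applied on the terms of both $A$ and $P$,
$$\partial_j(\iota_2G)W\simeq\iota_2D_{ji}W\simeq0,\qquad\partial_j(G\iota_2)W\simeq D_{ji}W\iota_2\simeq0.$$
By (3.2.3) with $m=i$, it follows that $\partial_j(\delta D_{ii})W\simeq0$. Lemma 3.2.1 gives $(\partial_jD_{ii})W\simeq0$, so $ZD_{ii}W\simeq0$ by (D1).

Since $W$ commutes with $F$ and $G$, we now have
$$ZC\,\Theta W\simeq0\simeq ZD_{ii}\,\Theta W\qquad\text{for }\Theta\in\{T,GF\}.$$
The triangle identity gives $FT\simeq CF[-1]$, and the cofiber of $CG\to GC$ is $\partial^iC\simeq D_{ii}G[1]$. Therefore
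$$ZTW\simeq ZFGTW\simeq ZGFTW\simeq ZGCFW[-1]\simeq ZCGFW[-1]\simeq0.$$
This proves (2). ∎

### 3.3 The proof of Theorem A

The implication (1) ⇒ (2) is trivial.

**(2) ⇒ (3).** Fix $\mathcal D$ and $j$, and consider $\delta^{(j-1)}$ from degree $0$ to degree $1$. It commutes with $F_j$ by Proposition 2.3.3. In these degrees, Lemma 3.1.1 reads
$$\pi_2\delta^{(m)}\simeq G_m,\qquad \pi_1\delta^{(m)}\simeq\delta^{(m-1)}C_m.$$
So for $i<j$, the functor $G_iW_{ij}$ is $\delta^{(j-1)}$ followed by linear projections. Hence $\partial_j(G_iW_{ij})\simeq0$.

We have $W_{j-1,j}=\mathrm{id}$ and $W_{i-1,j}=\operatorname{cof}(F_iG_iW_{ij}\to W_{ij})$. Descending induction on $i$ therefore gives $\partial_jW_{ij}\simeq0$. By (D1), $D_{ji}W_{ij}\simeq0$. The same argument for $\bar w$ treats $i>j$.

**(3) ⇒ (1).** Condition (3) is invariant under reversal. By Proposition 2.3.3, it suffices to prove $\partial_j\delta^{(j-1)}\simeq0$ in all degrees. We argue by induction on $j$. For fixed $j$, put $W_{0j}=C_1\cdots C_{j-1}$. We show by a second induction that
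$$(\partial_j\delta^{(i)})W_{ij}\simeq0\qquad(0\le i<j).$$
The case $i=j-1$ is what we need, and the case $i=0$ holds because $\delta^{(0)}=0$.

Let $i\ge1$ and $W=W_{ij}$. By Lemma 3.2.2(1), and since $\pi_r$ and $\iota_s$ are linear, it suffices to show $\partial_j(\pi_r\delta^{(i)}\iota_s)W\simeq0$ for all $r,s$. By the outer induction, $\delta^{(i-1)}$ commutes with $F_i$. So by Lemma 3.1.1 the four functors $\pi_r\delta^{(i)}\iota_s$ are
$$0,\qquad G_i,\qquad\delta^{(i-1)}C_i,\qquad\delta^{(i-1)}T_i.$$
For $G_i$, the claim is condition (3). For $U\in\{C_i,T_i\}$, Lemma 3.2.1 and (D1) give
$$\partial_j(\delta^{(i-1)}U)W\simeq(\partial_j\delta^{(i-1)})UW.$$
For $U=C_i$ this vanishes by the inner induction, since $C_iW=W_{i-1,j}$. For $U=T_i$ it then vanishes by Lemma 3.2.2(2).

**The remaining assertions.** If Koszul duality holds, then (2.3.2) for $\bar w$ gives $(*)$ and the dualizability of the terms of $K(w)$. If $w$ is separated and $i\ne j$, then either one of $L_i,L_j$ is dualizable, so that $D_{ji}\simeq0$, or an invertible letter lies between them, so that $W_{ij}\simeq0$. ∎

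## 4 Koszul complexes over a field

### 4.1 The moves

**Lemma 4.1.1.** *Over any $k$, if $w\sim w'$, then $K(w)\simeq K(w')$ and $K^\times(w)\simeq K^\times(w')$.*

*Proof.* By (2.3.1) it suffices to treat $K$. By associativity, $K(u,v,u')$ is obtained from $K(v)$ by adjoining the letters of $u$ on the left and then those of $u'$ on the right. Both operations preserve equivalences of complexes. So it suffices to check each move on the one or two letters involved.

Move (M1) is clear. For (M2), both $K(0,L)$ and $K(L,0)$ are the sum of $K(L)$ and a copy of it moved up one degree.

For (M3), the words are separated, so we may use $K^\times$. The middle term of $K^\times(k,L)$ consists of arrows $L\otimes b\to e$, equivalently $b\to L^\vee\otimes e$. The differential to degree $0$ is $e$, and the differential from degree $2$ sends $y$ to $(b,e)=(y[-1],0)$. The middle term of $K^\times(L,k)$ consists of arrows $e\to L\otimes a$, equivalently $L^\vee\otimes e\to a$. Its differentials are $e$ and $y\mapsto(a,e)=(y,0)$. Setting $a=\operatorname{cof}(b\to L^\vee\otimes e)$ defines an equivalence compatible with both differentials. ∎

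### 4.2 Augmented categories

In this subsection $k$ is a commutative ring with connected spectrum. An *augmented category* is a linear functor $d\colon\mathcal C\to\mathcal V$. We write $\delta_{\mathcal C}$ for its right adjoint. A *presentation* of $\mathcal C$ by $w$, of *type $\amalg$* or *type $\times$*, is an equivalence over $\mathcal V$ with $K(w)_1$ or $K^\times(w)_1$, respectively. An equivalence between two such complexes acts in degree $0$ by tensoring with an invertible module. After tensoring with the inverse, it induces an equivalence of augmented categories.

A presentation by $w=(v,L)$ determines a *last object* $E$, namely $\sigma_2k$ or $\iota_2k$. By §2.2, $E$ is compact, $\operatorname{End}(E)=k$ and $dE=L$. The subcategory
$$\mathcal R=\{X:\operatorname{Hom}(E,X)=0\}$$
has a presentation by $v$ of the same type. Iterating, we obtain objects $E_1,\dots,E_n=E$ with $dE_i=L_i$. The subcategories $E_i\otimes\mathcal V\simeq\mathcal V$ form a semiorthogonal decomposition of $\mathcal C$, with no morphisms from larger to smaller indices.

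For $X\in\mathcal R$ and $y\in\mathcal V$, consider
$$d\colon\operatorname{Hom}(X,E\otimes y)\longrightarrow\operatorname{Hom}(dX,L\otimes y).\tag{4.2.1}$$
In type $\times$ this is an equivalence, by (2.2.1). In type $\amalg$, Lemma 2.2.2 identifies it with $\operatorname{Hom}(X,-)$ applied to $L\otimes\delta_{\mathcal R}y\to\delta_{\mathcal R}(L\otimes y)$.

**Lemma 4.2.2.** *Let $w^\circ$ be obtained from $w$ by deleting the zero letters. The objects $E_i$ with $L_i\neq0$ generate a direct factor $\mathcal C^\circ$, presented by $w^\circ$ in the same type. This factor does not depend on the presentation.*

*Proof.* Adjoining a zero letter adds a direct factor $\mathcal V$ killed by $d$. Such a factor remains a direct factor when further letters are adjoined, because the gluing functors $\delta F$ and $F\delta$ have zero component in it. This gives the first assertion.

Each $E_i$ is indecomposable, so in any product decomposition of $\mathcal C$ it lies in one factor. Hence $\mathcal C^\circ$ is the smallest direct factor whose complement is killed by $d$. ∎

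### 4.3 Rigidity of the last object

For the rest of §4, $k$ is a field. We identify objects of $\mathcal V$ with their homology, and $\dim$ means total dimension.

**Lemma 4.3.1.** *Let $\Psi$ be one of the functors $y\mapsto\operatorname{Hom}(N,L\otimes y)$ and $y\mapsto L\otimes\operatorname{Hom}(N,y)$ on graded vector spaces. Suppose there is a natural exact sequence*
$$\operatorname{Hom}(a,y)\to\Psi(y)\to b\otimes y\to0.$$
*Then $L$ or $N$ is finite-dimensional.*

*Proof.* Suppose not. Let $u\in\Psi(a)$ be the image of $\mathrm{id}_a$. By exactness, every $\xi\in\Psi(y)$ of degree $0$ can be written as
$$\xi=\Psi(g)(u)+\xi_0,$$
where $g\colon a\to y$ and $\xi_0\in\Psi(y_0)$ for a finite-dimensional graded subspace $y_0\subset y$.

For the first functor, choose linearly independent homogeneous elements $n_1,n_2,\ldots\in N$. Each $u(n_s)$ lies in $U_s\otimes a$ for a finite-dimensional graded subspace $U_s\subset L$. Choose a homogeneous $\ell_s\in L\setminus U_s$. Let $y$ have a basis $y_1,y_2,\dots$ with $|y_s|=|n_s|-|\ell_s|$, and choose $\xi$ with $\xi(n_s)=\ell_s\otimes y_s$. The decomposition of $\xi$ forces
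$$\ell_s\otimes y_s\in U_s\otimes y+L\otimes y_0.$$
Thus $y_s\in y_0$ for all $s$, a contradiction.

For the second functor, $u$ lies in $U\otimes\operatorname{Hom}(N,a)$ for a finite-dimensional graded subspace $U\subset L$. Choose a homogeneous $\ell\notin U$. Let $y$ be the shift of $N$ for which $\xi=\ell\otimes\mathrm{id}_N$ has degree $0$. Reducing the decomposition of $\xi$ modulo $U$ shows that $\mathrm{id}_N$ has finite rank, a contradiction. ∎

**Proposition 4.3.2.** *Suppose that $\mathcal C$ has two presentations, each of either type, with last objects $E,E'$ and last letters $L,L'$. If $\dim L\geq 2$ and $\dim L'\ge2$, then $E'$ is a shift of $E$.*

*Proof.* Suppose not. Put $a=\operatorname{Hom}(E,E')$, $b=\operatorname{Hom}(E',E)$, $l=\dim L$ and $l'=\dim L'$. Both composition pairings between $a$ and $b$ vanish on homology. Otherwise one of the indecomposable objects $E,E'$ would be a summand of a shift of the other.

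Let $X=\operatorname{cof}(a\otimes E\to E')\in\mathcal R$, and put
$$N=dX=\operatorname{cof}(\phi\colon a\otimes L\to L').$$
Define $X'$, $N'$ and $\psi\colon b\otimes L'\to L$ symmetrically.

On $\mathcal R$ we have $\operatorname{Hom}(X,-)\simeq\operatorname{Hom}(E',-)$, so $X$ is compact in $\mathcal R$. By the description of (4.2.1), the functor $\Psi(y)=\operatorname{Hom}(X,E\otimes y)$ is therefore $\operatorname{Hom}(N,L\otimes y)$ in type $\times$ and $L\otimes\operatorname{Hom}(N,y)$ in type $\amalg$. Since the pairing vanishes, the defining triangle of $X$ gives a natural exact sequence
$$0\to\operatorname{Hom}(a[1],y)\to\Psi(y)\to b\otimes y\to0.\tag{4.3.3}$$
By Lemma 4.3.1, $L$ or $N$ is finite-dimensional. Hence (4.2.1) is an equivalence for $X$ in either type. From (4.3.3) we also obtain:

- If $l$ is infinite, then $N$ is finite-dimensional. So $\Psi$ preserves direct sums, and $a$ is finite-dimensional.
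- If $l$ is finite, then $\Psi$ preserves products, so $b$ is finite-dimensional.

The same statements hold with the presentations exchanged. Up to this symmetry there are three cases.

*Case 1: $l$ and $l'$ are infinite.* Then $a$, $b$ and $N$ are finite-dimensional. By (4.3.3), so is $\Psi(k)=N^*\otimes L$. Thus $N=0$. Then (4.3.3) gives $a=0$, so $L'\simeq N=0$, a contradiction.

*Case 2: $l$ is infinite and $l'$ is finite.* Since $N$ and $L'$ are finite-dimensional, so is $a\otimes L$. Thus $a=0$ and $X=E'$. By (4.2.1), $b\simeq\operatorname{Hom}(L',L)$ and $\psi$ is evaluation. The equivalence (4.2.1) for $X'$ says that the square
$$\begin{array}{ccc}a&\to&\operatorname{Hom}(L,L')\\\downarrow&&\downarrow\\ b^*&\to&\operatorname{Hom}(b\otimes L',L')\end{array}$$
is cartesian. So $b^*\oplus\operatorname{Hom}(L,L')\to\operatorname{Hom}(b\otimes L',L')$ is an equivalence. Substituting $b=L'^*\otimes L$, this map is $\operatorname{Hom}(L,-)$ applied to a map
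$$L'\oplus L'\to L'\otimes L'^*\otimes L'.$$
As $\operatorname{Hom}(L,-)$ is conservative, $2l'=l'^3$. This is impossible for $l'\geq2$.

*Case 3: $l$ and $l'$ are finite.* Then $\alpha=\dim a$ and $\beta=\dim b$ are finite, and (4.3.3) gives
$$\alpha+\beta=l\dim N=l'\dim N'.$$
We claim that $\phi=0$ or $\psi=0$. Since the pairings vanish, $\psi\circ(b\otimes\phi)=0$ and $\phi\circ(a\otimes\psi)=0$. If $\phi$ is surjective, it follows that $\psi=0$. Suppose that $\phi$ is not surjective. Every homogeneous map $L'\to L$ that kills the image of $\phi$ extends over $N$, so by (4.2.1) it comes from $b$. Hence $\psi$ is surjective, and $\phi=0$.

By symmetry assume $\phi=0$. Then $\dim N=\alpha l+l'$, so $\beta=\alpha(l^2-1)+ll'$. In particular $\beta>\alpha$ and $\beta\ge ll'$. On the other hand,
$$\alpha+\beta=l'\dim N'\ge l'(\beta l'-l)\ge4\beta-ll'\ge3\beta,$$
which contradicts $\beta>\alpha$. ∎

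One-dimensional letters behave differently, as move (M3) shows. They are detected by $\delta_{\mathcal C}$.

**Lemma 4.3.4.** *Let $\mathcal C$ be presented, in either type, by a word $w$ without zero letters. Write $w=(u,t)$, where $t$ is the longest final segment whose letters have finite dimension at least $2$. Let $M$ be infinite-dimensional.*

1. *If $u$ is empty, then $\delta_{\mathcal C}$ commutes with $F_M$ and is not fully faithful.*
2. *If $u$ ends in an infinite-dimensional letter, then $\delta_{\mathcal C}$ does not commute with $F_M$.*
3. *If $u$ ends in a one-dimensional letter, then $\delta_{\mathcal C}$ commutes with $F_M$ and is fully faithful. If moreover $t$ is empty, the last object is a shift of $\delta_{\mathcal C}k$.*

*Proof.* The empty word presents the zero category, for which (1) is clear. Otherwise let $L$ be the last letter and $l=\dim L$.

Suppose that $l$ is finite. Then $Q_L\simeq P_L$ by Lemma 2.2.2, so Lemma 3.1.1 applies in both types. The components of $\delta_{\mathcal C}$ are $\delta_{\mathcal R}C_L$ and the linear functor $G_L$. The cofiber of the counit is $\operatorname{cof}(d\delta_{\mathcal R}\to\mathrm{id})\circ C_L$. Here $C_L$ is a sum of $l^2-1$ shifts of the identity. If $l=1$, this gives $\delta_{\mathcal C}\simeq\iota_2G_L$, proving (3) for empty $t$. If $l\ge2$, then $\delta_{\mathcal C}$ commutes with $F_M$ if and only if $\delta_{\mathcal R}$ does, and likewise for full faithfulness. So we may remove $L$ and use induction.

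Suppose that $l$ is infinite. The functor $\operatorname{Hom}(E,-)$ is linear, and its composite with $\delta_{\mathcal C}$ is $G_L$. It remains to see that $G_L$ does not commute with $F_M$. Choose infinite linearly independent homogeneous families $\ell_s\in L$ and $m_s\in M$. For nonzero $y_s\in y$ of suitable degrees, a map $L\to M\otimes y$ with $\ell_s\mapsto m_s\otimes y_s$ does not come from $M\otimes\operatorname{Hom}(L,y)$. ∎

### 4.4 The proof of Theorem B

**Proposition 4.4.1.** *If an augmented category has presentations by words $w,w'$ without zero letters, then $w\sim w'$. If the presentations have different types, then $w$ is separated.*

*Proof.* We use induction on the length of $w$. Only the empty word presents the zero category, so assume that both words are nonempty. Moves preserve separatedness, and by Lemma 4.1.1 we may apply them to either word.

We first arrange that the last objects agree. If both last letters have dimension at least $2$, they agree up to shift by Proposition 4.3.2. Otherwise one word falls under case (3) of Lemma 4.3.4, and hence so does the other. Using (M1) and (M3), we make both words end in $k$. Then both last objects are shifts of $\delta_{\mathcal C}k$.

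After a further move (M1), we have $w=(v,L)$ and $w'=(v',L)$, with the same last object and hence the same subcategory $\mathcal R$. By induction $v\sim v'$, so $w\sim w'$.

Suppose the types differ. By induction $v$ is separated, so we may assume that $L$ is infinite-dimensional. The presentation of type $\times$ shows that (4.2.1) is an equivalence for all $X$ and $y$. The presentation of type $\amalg$ then shows that $\delta_{\mathcal R}$ commutes with $F_L$. By Lemma 4.3.4(2), the last infinite-dimensional letter of $v$, if there is one, has a one-dimensional letter somewhere to its right. So $w$ is separated. ∎

*Proof of Theorem B.* Sufficiency follows from Lemma 4.1.1 and Theorem A.

For necessity, note that the length of a word is the top nonzero degree of its complex. So $w$ and $w'$ have the same length. In (1), Lemma 4.2.2 and Proposition 4.4.1 give $w^\circ\sim w'^\circ$, and then $w\sim w'$ by (M2). In (2), formula (2.3.1) gives $K^\times(\bar w)\simeq K(w')$. The same argument, now with presentations of different types, shows that $\bar w\sim w'$ and that $w$ is separated. ∎

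## 5 Noetherian rings

Let $k$ be a Noetherian commutative ring. For a residue field $\kappa$, the functor $-\otimes\mathrm{Mod}_\kappa$ passes to $\kappa$-module objects, so it preserves both limits and colimits. It therefore carries $K(w)$ and $K^\times(w)$ to the corresponding complexes of $w\otimes\kappa$. We also use that a complex of $k$-modules is zero if its tensor product with every residue field is zero [Nee92, §2].

### 5.1 Rigidity in families

**Proposition 5.1.1.** *If $K(w)\simeq K^\times(w)$, then $\chi_w$ is an equivalence in degree $1$.*

*Proof.* We may assume that $\operatorname{Spec}k$ is connected. We show that the criterion of Proposition 2.3.3(2) holds whenever an augmented category has presentations of both types by the same word $w$. Zero letters do not affect this criterion, so by Lemma 4.2.2 we may assume there are none. We use induction on $n$. Let $E_i$ and $E_i'$ be the objects of the presentations of type $\times$ and $\amalg$.

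We first claim that, over each residue field $\kappa$, the object $E_n'\otimes\kappa$ is a shift of some $E_r\otimes\kappa$, and that $r=n$ if $L_n\otimes\kappa\ne0$. If $L_n\otimes\kappa\neq0$, this follows from Lemma 4.2.2 together with Proposition 4.3.2 or Lemma 4.3.4(3). If $L_n\otimes\kappa=0$, then $E'_n\otimes\kappa$ generates a direct factor $\mathrm{Mod}_\kappa$. This factor must contain one of the indecomposable generators $E_r\otimes\kappa$, which proves the claim.

Let $x_1,\dots,x_n\in\mathcal V$ be the components of $E_n'$ in the decomposition given by the $E_i$, and let $x_s$ be the first nonzero one. On the subcategory generated by $E_s,\dots,E_n$, the $s$-th component is left adjoint to the linear functor $E_s\otimes-$. As $E_n'$ is compact, $x_s$ is a perfect complex. By the claim, its fibers have dimension at most $1$. Its Euler characteristic is constant on $\operatorname{Spec}k$, so every fiber has dimension $1$, and $x_s$ is invertible.

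Thus $r=s$ for every $\kappa$. Since $L_n\otimes\kappa\ne0$ for some $\kappa$, we get $s=n$ and $E_n'\simeq E_n\otimes x_n$. The two presentations therefore have the same subcategory $\mathcal R$, to which induction applies. Moreover, (4.2.1) is an equivalence for $E_n$, and hence for $E_n'$. So $\delta_{\mathcal R}$ commutes with $F_n$. ∎

### 5.2 The proof of Theorem C

(1) One direction is part of Theorem A. Conversely, suppose that the terms of $K(w)$ are dualizable and that $(*)$ holds. Then the terms of $K(\bar w)$ are dualizable, and $K(\bar w)^\vee_{n-\bullet}\simeq K(w)$. By (2.3.1) and Proposition 5.1.1, both $\chi_w$ and $\chi_{\bar w}$ are equivalences in degree $1$. By (2.3.2), this remains true for all coefficients $\mathcal D$. This is condition (2) of Theorem A.

(2) Let $L$ be bounded with finitely generated homology. By minimal free resolutions, $L_{\mathfrak p}$ is dualizable if and only if $L\otimes\kappa(\mathfrak p)$ is finite-dimensional, and invertible if and only if this fiber is one-dimensional. Both properties extend to a Zariski neighborhood of $\mathfrak p$.

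If an equivalence $(*)$ exists, base change and Theorem B show that each $w\otimes\kappa(\mathfrak p)$ is separated. Hence so is each $w_{\mathfrak p}$.

If each $w_{\mathfrak p}$ is separated, choose $f_1,\dots,f_r$ generating the unit ideal such that each $w[1/f_s]$ is separated. For $\mathcal D\in\mathrm{St}_k$, the full subcategory on which $f_s$ acts invertibly is $k[1/f_s]$-linear. It is preserved by all $F_i$ and $G_i$, which restrict to the functors associated with $w[1/f_s]$. So the exact functor $D_{ji}W_{ij}$ vanishes on it. By the Čech resolution, these subcategories generate $\mathcal D$ under finite limits. Thus condition (3) of Theorem A holds, which gives Koszul duality and $(*)$. ∎

## 6 Examples

### 6.1 Separation

Let $k$ be a field and $V$ infinite-dimensional. Koszul duality holds for $(V,k,V,k,\dots,k,V)$. For each of the words $(V,V)$, $(V,k^2,V)$ and $(k,V,V)$, Theorem B shows that the dual complex is not equivalent to any Koszul complex. In particular, the validity of $(*)$ depends on the order of the letters.

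### 6.2 Dependence on the order

Over a field, the moves preserve the subword of letters of dimension at least $2$, up to shifts. They also preserve the relative positions of one-dimensional and infinite-dimensional letters. By Theorem B, the complex $K(w)$ is therefore unchanged by all permutations of $w$ if and only if

- all letters of dimension at least $2$ agree up to shift, and
- $w$ does not contain both a one-dimensional and an infinite-dimensional letter.

For example, $K(k^2,k^3)$ is not equivalent to its dual $K(k^3,k^2)$.

### 6.3 Words without dualizable letters

Let $N_1,\dots,N_n\in\mathcal V$ satisfy $N_i\otimes\operatorname{End}(N_j)\simeq0$ for $i\ne j$. Let $L_i$ lie in the thick subcategory generated by $k$ and $N_i$. Then Koszul duality holds for $(L_1,\dots,L_n)$.

Indeed, $G_{N_i}X$ is an $\operatorname{End}(N_i)$-module. It is therefore a retract of $\operatorname{End}(N_i)\otimes G_{N_i}X$, and so is killed by $F_{N_j}$. Similarly, $F_{N_j}X$ is a retract of $G_{\operatorname{End}(N_j)}F_{N_j}X$, and so is killed by $G_{N_i}$. The defect $\partial_MG_L$ is exact in $L$ and in $M$, and it vanishes if either is $k$. Hence $D_{ji}\simeq0$ for all $i\ne j$.

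For $k=\mathbb Z$ and $N_i=\mathbb Z/p_i^\infty$ with distinct primes $p_i$, this gives
$$K\big(\mathbb Z[1/p_1],\dots,\mathbb Z[1/p_n]\big)^\vee_{n-\bullet}\simeq K\big(\mathbb Z[1/p_n],\dots,\mathbb Z[1/p_1]\big).$$
Over the sphere spectrum, it applies to any word of Morava K-theories of distinct heights.
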